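\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\textnormal{OPT}}

\title{\bf Tight Bounds for Randomized Non-Linear Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{non-linear paging}, a monotone set function decides which sets of pages fit in the cache. Doron-Arad and Naor gave a deterministic $\ell$-competitive algorithm, where $\ell$ is the \emph{width} of the instance. They asked how far randomization can improve on it, in terms of $\ell$ and in terms of the largest number $\mu$ of pages that fit together. We settle both questions. In terms of $\ell$, the optimal randomized ratio is exactly $\ell$, even with unit costs. In terms of $\mu$, it is $\Theta(\sqrt{\mu})$, for arbitrary costs. When both parameters are bounded, it is $\min\{\ell,\sqrt\mu\}^{1\pm o(1)}$.

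Our algorithm follows an offline optimum under randomly perturbed prices. It also gives an optimal $O(\sqrt m)$ ratio for weighted online set cover with $m$ sets. Finally, we show that the known bound for \emph{supermodular} paging has an essentially optimal dependence on the ratio between page costs.
\end{abstract}

\section{Introduction}

In the \emph{paging} problem, requests for pages arrive online, and each requested page must be placed in a cache with room for $k$ pages. The goal is to evict as few pages as possible. Paging is a standard example of the power of randomization: the best deterministic competitive ratio is $k$~\cite{ST85}, whereas the best randomized ratio is $\Theta(\log k)$~\cite{FKL91}. This gap persists when pages have different costs and sizes~\cite{ACER19}.

Doron-Arad and Naor~\cite{DN24} replaced the sum of the page sizes by an arbitrary monotone set function, and found the optimal deterministic ratio for the resulting problem. In this paper we determine what randomization can achieve in their model.

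\subsection{The Model}

An instance of \emph{non-linear paging} consists of a set $\cP$ of $n$ pages, eviction costs $c(p)>0$, a monotone function $f:2^{\cP}\to\mathbb N$, and a threshold $k$. A set $S\subseteq\cP$ is \emph{feasible} if $f(S)\le k$, and every single page is assumed to be feasible. The cache is initially empty. At time $t$ a page $p_t$ is requested, and the cache must then be a feasible set containing $p_t$. The objective is the total cost of evictions, and $\OPT$ denotes its offline optimum. When $f$ is submodular or supermodular, the problem is called \emph{submodular} or \emph{supermodular paging}.

\begin{definition}[\cite{DN24}]
The \emph{width} $\ell$ of an instance is one less than the largest cardinality of an inclusion-minimal infeasible set. The parameter $\mu$, which we call the \emph{rank}, is the largest cardinality of a feasible set.
\end{definition}

Always $\ell\le\mu$, and both equal $k$ in classic paging. A randomized algorithm is \emph{$\rho$-competitive} if its expected cost is at most $\rho\cdot\OPT+\beta$ on every request sequence fixed in advance, where $\beta$ may depend on the instance but not on the sequence. Running time is not restricted. We write $R(\ell,\mu)$ for the supremum of the optimal randomized ratio over all instances of width at most $\ell$ and rank at most $\mu$. Logarithms are to base $2$.

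\subsection{Motivation and Earlier Work}

Submodular paging describes pages that share memory, and supermodular paging describes pages whose interactions must be stored with them. The main theorem of~\cite{DN24} is a deterministic $\ell$-competitive algorithm for every $f$, which is optimal among deterministic algorithms. For randomized algorithms,~\cite{DN24} gives a lower bound of $\Omega(\log^2\ell)$, assuming polynomial time and $\textnormal{NP}\not\subseteq\textnormal{BPP}$, and an $O(\log\mu)$-competitive \emph{fractional} algorithm. It asks whether a ratio polylogarithmic in $\ell$, or in $\mu$, is attainable.

The problem contains online set cover~\cite{AAABN09}, for which several unconditional lower bounds were found recently. Doron-Arad and Naor~\cite{DN26} proved a randomized lower bound of $\Omega(\sqrt m)$ for $m$ sets. This is within a logarithmic factor of Korman's $O(\sqrt m\log m)$ upper bound for unit costs~\cite{Kor04}. Levin~\cite{Lev26} proved a lower bound that nearly matches the algorithm of~\cite{AAABN09}. Tang and Zhang~\cite{TZ26} showed that $2$ is the optimal ratio for online vertex cover under edge arrivals, even for fractional algorithms.

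The construction of~\cite{DN26} carries over to non-linear paging, and gives lower bounds of $\Omega(\sqrt\ell)$ and $\Omega(\sqrt\mu)$. To our knowledge, the best upper bounds for general $f$ have remained $\ell$ and $\mu$. Thus there was a quadratic gap in each parameter.

\subsection{Our Results and Techniques}

We close both gaps, and they close at opposite ends.

\subsubsection{General Non-Linear Paging}

Our first result extends the optimality of the deterministic algorithm of~\cite{DN24} to all randomized algorithms, with no loss even in the constant.

\begin{theorem}\label{thm:width}
For every integer $\ell\ge1$ and every $\varepsilon>0$, there is a unit-cost instance of width $\ell$ on which no randomized algorithm is $(\ell-\varepsilon)$-competitive. Hence $\sup_\mu R(\ell,\mu)=\ell$.
\end{theorem}

The proof uses groups of pages, each split into $\ell$ classes, and forces the algorithm to evict a whole class from each group. The groups are repeatedly merged, with their classes matched at random. A merge spreads the earlier evictions evenly over the new classes, so in the end almost all pages are evicted. The offline solution evicts a single class.

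These instances have a very large rank, and this is necessary: in terms of the rank, randomization does help.

\begin{theorem}\label{thm:rank}
There is a randomized $17\sqrt\mu$-competitive algorithm for non-linear paging with arbitrary costs. Moreover, $R(\mu,\mu)=\Omega(\sqrt\mu)$, even with unit costs.
\end{theorem}

The contribution here is the algorithm, since the lower bound is an adaptation of~\cite{DN26}. We do not round a linear program. Instead, we give each possible eviction a random price and follow the cheapest solution for the requests seen so far, in the spirit of follow-the-perturbed-leader~\cite{KV05}. As in the isolation lemma~\cite{MVV87}, each eviction then has a threshold price below which it is used. The new ingredient is a penalty on solutions that rely on many recent evictions at once. The penalty increases the optimum by only a constant factor, and it limits how much can change when the leader is replaced.

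Together, the two algorithms are nearly optimal for every pair of parameters.

\begin{theorem}\label{thm:joint}
Let $K=\min\{\ell,\sqrt\mu\}$ be sufficiently large. Then
\[
K\cdot 2^{-O(\sqrt{\log K\log\log K})}\ \le\ R(\ell,\mu)\ \le\ 17K .
\]
Moreover, for every fixed $\varepsilon\in(0,1]$, if $\mu\ge\ell^{2+\varepsilon}$ and $\ell$ is large enough, then $R(\ell,\mu)\ge \ell/(\log\ell)^{O(1/\varepsilon)}$. Both lower bounds hold with unit costs.
\end{theorem}

The lower bound hides a low-degree polynomial, reveals one value per round, and places constraints on the lines through the revealed point. Hoppenworth, Long, Mahabadi and Tarnawski~\cite{HLMT26} introduced this scheme to prove an $\exp(\Omega(\sqrt{\log n}))$ lower bound for online directed Steiner network on $n$ vertices. We need a nearly linear bound from a nearly quadratic number of pages. To get it, we use a small field with long vector-valued symbols, and represent the symbols by the union-expanding families of~\cite{DN26}. We do not know whether $R(\ell,\mu)=\Theta(K)$ throughout the range.

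By Observation~\ref{obs:realize}, all the lower bounds above hold for submodular paging and for supermodular paging. The proofs also have consequences for set cover.

\begin{cor}\label{cor:cover}
Weighted online set cover with $m$ sets has a randomized $11\sqrt m$-competitive algorithm. If every element lies in at most $\ell$ sets, then no randomized algorithm has a ratio smaller than $\ell$, even with unit costs.
\end{cor}

The first statement matches the lower bound of~\cite{DN26} up to a constant factor. The case $\ell=2$ of the second is due to~\cite{TZ26}. Our algorithm solves an offline problem exactly at each step, and we make no claim that it runs in polynomial time.

\subsubsection{Supermodular Paging}

For supermodular $f$, a ratio of $O(\log^2\mu\cdot\log(C\cdot f(\cP)))$ is given in~\cite{DN24}, where $C$ is the ratio between the largest and smallest costs. Costs do not affect the order of the ratio in classic paging, so one might hope to remove $C$. We show that this is impossible.

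\begin{theorem}\label{thm:super}
The following hold for supermodular paging with two distinct costs and $f(\cP)\le n$.
\begin{enumerate}
\item For infinitely many $n$, there is an instance with $n$ pages on which every randomized algorithm has ratio $\Omega(\sqrt n)$.
\item For every sufficiently large $C$, there is an instance with cost ratio $C$ and $n=O(\log^3C)$ pages on which every randomized algorithm has ratio at least $\log C/(\log\log C)^{O(1)}$.
\end{enumerate}
\end{theorem}

By the first part, Theorem~\ref{thm:rank} gives the best cost-independent bound even when $f$ takes small values. On the instances of the second part, the bound of~\cite{DN24} is tight up to a factor of $(\log\log C)^{O(1)}$.

\section{A Randomized Algorithm for Non-Linear Paging}\label{sec:alg}

We first reduce non-linear paging to a covering problem in which only $O(\mu)$ choices are relevant at any time. We then give an algorithm for that problem.

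\subsection{A Covering Formulation}

In \emph{interval covering} there are \emph{items} $v$ with costs $c(v)>0$, and time steps $1,\dots,T$. Item $v$ is \emph{alive} at the times $t$ with $b(v)\le t<d(v)$, where $1\le b(v)<d(v)\le T+1$. Let $V_t$ be the set of items alive at time $t$, so $V_0=V_{T+1}=\emptyset$.

At time $t$ we learn $V_t$, the costs of its items, and a nonempty upward-closed family of subsets of $V_t$. A set $O$ of items \emph{covers time $t$} if $O\cap V_t$ belongs to this family. The algorithm buys items irrevocably, and the items bought by time $t$ must cover time $t$. Let $O^*$ be a cheapest set that covers all times. We are given a bound $m\ge\max_t|V_{t-1}\cup V_t|$ in advance.

\begin{theorem}\label{thm:interval}
There is a randomized algorithm for interval covering with expected cost at most $6\sqrt{3m}\cdot c(O^*)$.
\end{theorem}

The reduction simulates Young's GreedyDual algorithm~\cite{You94} with a cache of $2\mu$ pages.

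\begin{lemma}\label{lem:window}
Suppose that interval covering with $m=2\mu$ has an algorithm of expected cost at most $\rho\cdot c(O^*)$. Then non-linear paging with rank $\mu$ has an algorithm of expected cost at most $(\rho+2)\cdot\OPT$.
\end{lemma}

\begin{proof}
We maintain a \emph{window} of pages, each with a load. At time $t$, add $p_t$ to the window if it is absent, and set its load to $0$. If the window now has $2\mu+1$ pages, raise the loads of the $2\mu$ pages other than $p_t$ at unit rate, until one of them has load equal to its cost. Remove that page. Let $W_t$ be the resulting window.

Let $Y$ be the total duration for which loads are raised. The removals cost at most $2\mu Y$. Whenever loads are raised, at least $\mu+1$ of the $2\mu$ pages involved are missing from the optimal cache, so the optimum has evicted each of them since its last request. A page $p$ gains load at most $c(p)$ from one request until the next. Therefore $(\mu+1)Y\le\OPT$, and the removals cost at most $2\cdot\OPT$.

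Let $V_t$ consist of the pairs $(p,r)$, where $p\in W_t\setminus\{p_t\}$ and $r$ is the time of the last request for $p$. The pair $(p,r)$ has cost $c(p)$. Each such item is alive during an interval, since a page enters the window only when it is requested. Also, $|V_{t-1}|\le2\mu-1$ and $V_t\setminus V_{t-1}\subseteq\{(p_{t-1},t-1)\}$, so we may take $m=2\mu$. Say that $O$ covers time $t$ if deleting the pages of $O\cap V_t$ from $W_t$ leaves a feasible set.

Consider the items $(p,r)$ such that the optimum evicts $p$ after time $r$ and before the next request for $p$. They cover all times by the monotonicity of $f$, so $c(O^*)\le\OPT$. Now run the covering algorithm, and let the cache be $W_t$ without the pages of the bought items in $V_t$. This cache is feasible and contains $p_t$. Every eviction is either a removal from the window or the purchase of an item.
\end{proof}

\subsection{The Algorithm}

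Set $s=\sqrt{m/3}$, and define
\[
\omega(0)=\infty,\qquad \omega(a)=a^{-1/2}\ \text{ for }0<a<1,\qquad \omega(a)=0\ \text{ for }a\ge1 .
\]
The function $\omega$ is nonincreasing and right-continuous, and $\int_0^\infty\omega(a)\,da=2$.

Each set $O$ of items has a \emph{penalty} $\tau_t(O)$. Let $\tau_0(O)=0$, and let $\tau_t(O)$ be the least $\tau\ge\tau_{t-1}(O)$ such that
\begin{equation}\label{eq:clock}
\sum_{v\in O\cap V_t}\omega\left(\frac{\tau-\tau_{b(v)-1}(O)}{s\cdot c(v)}\right)\le s .
\end{equation}
The least value exists, since the left side is nonincreasing, right-continuous and eventually zero. One may view $\tau_t(O)$ as a clock that runs while $O$ holds too many young items. It involves no randomness.

Each item $v$ independently receives a number $\theta_v\in(0,1)$ with $\Pr[\theta_v\le z]=z^2$. The \emph{price} of $v$ at time $t$ is
\[
\pi_t(v)=\begin{cases}0& t<b(v),\\ \theta_v\cdot c(v)& b(v)\le t<d(v),\\ c(v)& t\ge d(v).\end{cases}
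\]
For $0\le t\le T+1$, define the \emph{score} of a set and the best score by
\[
\Phi_t(O)=\tau_t(O)+\sum_{v\in O}\pi_t(v),\qquad
F_t=\min\{\Phi_t(O)\mid O\text{ covers times }1,\dots,t\}.
\]
Time $T+1$ imposes no constraint and is used only in the analysis. Items that have not yet appeared affect neither the score nor the constraints, so $F_t$ can be computed at time $t$.

\begin{algorithm}[h]
\caption{\textsf{Perturbed Optimum}}\label{alg:main}
\For{$t=1,\dots,T$}{
Draw $\theta_v$ for every $v\in V_t\setminus V_{t-1}$.

Find a set $O_t$ that attains $F_t$, breaking ties by a fixed rule.

Buy every item of $O_t\cap V_t$ that has not been bought yet.
}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:main}}

The algorithm is feasible because $O_t$ covers time $t$. Penalties and prices never decrease and constraints accumulate, so $0=F_0\le F_1\le\dots\le F_{T+1}$. This holds for all values $\theta_v\in[0,1]$. We first show that the penalty is affordable.

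\begin{lemma}\label{lem:F}
$F_{T+1}\le3\cdot c(O^*)$.
\end{lemma}

\begin{proof}
Write $\tau_t=\tau_t(O^*)$. Inequality~\eqref{eq:clock} fails for every $\tau\in[\tau_{t-1},\tau_t)$. Integrating over this interval and summing over $t$ gives
\[
s\cdot\tau_{T+1}\le\sum_{v\in O^*}\ \sum_{t=b(v)}^{d(v)-1}\int_{\tau_{t-1}}^{\tau_t}\omega\left(\frac{\tau-\tau_{b(v)-1}}{s\cdot c(v)}\right)d\tau\le\sum_{v\in O^*}2s\cdot c(v).
\]
Thus $\tau_{T+1}\le2c(O^*)$, and the prices contribute another $c(O^*)$.
\end{proof}

We pay for an item using two quantities. The first is the normalized growth of $F$ over its lifetime. The second is the growth of $F$ while the current optimum holds it:
\[
a_v=\frac{F_{d(v)}-F_{b(v)-1}}{s\cdot c(v)},\qquad
J_v=\sum_{t\,:\,v\in O_t\cap V_t}(F_{t+1}-F_t).
\]
Observe that $a_v$ does not depend on $\theta_v$, since $v$ is not alive at times $b(v)-1$ and $d(v)$. The next lemma is the reason for the penalty.

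\begin{lemma}\label{lem:cap}
For every $t\le T$, it holds that $\sum_{v\in O_t\cap V_t}\omega(a_v)\le s$.
\end{lemma}

\begin{proof}
Let $v\in O_t\cap V_t$ and $b=b(v)$. The set $O_t$ covers all times up to $b-1$, so $F_{b-1}\le\Phi_{b-1}(O_t)$. Hence
\[
s\cdot c(v)\cdot a_v\ \ge\ F_t-F_{b-1}\ \ge\ \Phi_t(O_t)-\Phi_{b-1}(O_t)\ \ge\ \tau_t(O_t)-\tau_{b-1}(O_t).
\]
As $\omega$ is nonincreasing, the claim follows from~\eqref{eq:clock} for $O_t$.
\end{proof}

In particular, an item with $a_v=0$ is never bought and has $J_v=0$. For such an item we read $\omega(a_v)J_v$ as $0$.

\begin{lemma}\label{lem:item}
For every item $v$,
\[
c(v)\cdot\Pr[v\textnormal{ is bought}]\le\E\left[c(v)\,a_v+3\,\omega(a_v)J_v\right].
\]
\end{lemma}

\begin{proof}
Condition on $\theta_u$ for all $u\ne v$. This fixes $a=a_v$, and we may assume that $a>0$. Write $c,b,d,\theta$ for $c(v),b(v),d(v),\theta_v$, and write $F_t(\theta)$ to show the dependence on $\theta$.

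For $b\le t<d$, separating the sets that contain $v$ from those that do not gives
\[
F_t(\theta)=\min\{\alpha_t,\ \beta_t+\theta c\},
\]
where $\alpha_t\le\infty$ and $\beta_t<\infty$ do not depend on $\theta$. Let $z_t$ be $(\alpha_t-\beta_t)/c$ truncated to $[0,1]$. Then $v\in O_t$ if $\theta<z_t$, and $v\notin O_t$ if $\theta>z_t$. Thus $v$ is bought with conditional probability $z^2$, where $z=\max_{b\le t<d}z_t$.

Let $G_t=F_t(1)-F_t(\theta)$. Then $G_t=c\,(z_t-\theta)^+$ for $b\le t<d$, and $G_d=0$. The sequence $G_t$ can decrease from $t$ to $t+1$ only if $G_t>0$, and then $v\in O_t$. Since $F_t(1)$ is nondecreasing in $t$, the decrease is at most $F_{t+1}(\theta)-F_t(\theta)$. The sequence reaches $c\,(z-\theta)^+$ and ends at $0$, so $J_v\ge c\,(z-\theta)^+$. Taking the expectation over $\theta$,
\[
\E_\theta[J_v]\ \ge\ c\int_0^z y^2\,dy\ =\ \frac{c\,z^3}{3}.
\]
It remains to check that $z^2\le a+\omega(a)z^3$. This is clear if $z^2\le a$. Otherwise $a<1$ and $\omega(a)z=z/\sqrt a>1$.
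\end{proof}

\paragraph{Proof of Theorem~\ref{thm:interval}:}
The increment $F_t-F_{t-1}$ contributes to $a_v$ exactly when $v\in V_{t-1}\cup V_t$. Therefore $\sum_v c(v)a_v\le (m/s)F_{T+1}$. By Lemma~\ref{lem:cap},
\[
\sum_v\omega(a_v)J_v=\sum_{t=1}^T(F_{t+1}-F_t)\sum_{v\in O_t\cap V_t}\omega(a_v)\ \le\ s\cdot F_{T+1}.
\]
By Lemmas~\ref{lem:item} and~\ref{lem:F}, the expected cost is at most $(m/s+3s)\cdot3c(O^*)=6\sqrt{3m}\cdot c(O^*)$.\qed

\medskip
Together with Lemma~\ref{lem:window}, this gives the ratio $2+6\sqrt{6\mu}\le17\sqrt\mu$ claimed in Theorem~\ref{thm:rank}. Online set cover is the special case of interval covering in which the $m$ sets are items alive at all times. This proves the first part of Corollary~\ref{cor:cover}.

\section{Hardness Results for Non-Linear Paging}\label{sec:hard}

We may describe an instance by its feasible sets alone, as the following observation shows.

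\begin{obs}\label{obs:realize}
Every downward-closed family $\cF\subseteq2^{\cP}$ that contains all singletons is the family of feasible sets of a submodular instance, and also of a supermodular instance.
\end{obs}

\begin{proof}
The function $f(S)=|\{A\in\cF\mid S\not\subseteq A\}|$ is a coverage function, and $f(S)\le|\cF|-1$ exactly when $S\in\cF$. For the second claim, let $f(S)$ count the minimal non-members of $\cF$ contained in $S$, and take $k=0$.
\end{proof}

\subsection{Covering Games}

A \emph{requirement} on a finite set $X$ is an upward-closed family $\cU\subseteq2^X$ with $X\in\cU$ and $\emptyset\notin\cU$. Its \emph{clauses} are the minimal sets $E\subseteq X$ with $X\setminus E\notin\cU$. Thus $A\in\cU$ exactly when $A$ meets every clause.

A \emph{game} is a random sequence $\cU_1,\dots,\cU_T$ of requirements on $X$. A \emph{player} is a deterministic rule that chooses sets $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_T\subseteq X$, where $A_t\in\cU_t$ depends only on $\cU_1,\dots,\cU_t$. The \emph{size} of the game is $|X|$, and its \emph{width} is the largest cardinality of a clause that can occur. The game has \emph{offline cost} $\kappa$ if there is always a set of at most $\kappa$ elements that satisfies all $T$ requirements. It has \emph{online cost} $L$ if $\E|A_T|\ge L$ for every player.

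\begin{lemma}\label{lem:reduction}
Given a game as above, there is a unit-cost instance of non-linear paging whose width is the width of the game, whose rank is $|X|$, and on which every randomized algorithm has ratio at least $L/(\kappa+T)$.
\end{lemma}

\begin{proof}
The pages are the elements of $X$ and a \emph{trigger} $q_{\cU}$ for each requirement $\cU$ that can occur. The feasible sets are the subsets of $X$, and the sets $S\cup\{q_\cU\}$ with $S\subseteq X$ and $X\setminus S\in\cU$. The minimal infeasible sets are the pairs of triggers, and the sets $E\cup\{q_\cU\}$ where $E$ is a clause of $\cU$. This gives the stated width and rank.

The request sequence consists of independent \emph{phases}. A phase samples the game, requests every page of $X$, and then requests $q_{\cU_1},\dots,q_{\cU_T}$. An offline solution loads all of $X$, evicts at most $\kappa$ pages that satisfy all the requirements, and evicts each trigger before the next request. It pays at most $\kappa+T$ per phase.

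Fix a deterministic online algorithm and the outcomes of the earlier phases. Let $A_t$ be the set of pages of $X$ that the algorithm evicts after their request in this phase, up to and including the step that serves $q_{\cU_t}$. Then $A_t$ contains all pages of $X$ that are missing from the cache at that step, so $A_t\in\cU_t$. This defines a player, and so the algorithm pays at least $L$ per phase in expectation. Averaging over the random bits extends this to randomized algorithms. As the number of phases grows, the additive constant becomes negligible.
\end{proof}

\subsection{Hardness in Terms of the Width}

\paragraph{Proof of Theorem~\ref{thm:width}:}
Take a complete $\Delta$-ary tree of height $T$, and place $\ell$ elements at each leaf. Let $X$ be the set of these $\ell\Delta^T$ elements. The elements below a node of height $t$ will be partitioned into $\ell$ \emph{classes}, each of size $\Delta^t$. At a leaf the classes are singletons.

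In round $t$, every node $u$ of height $t$ draws independent uniform permutations $\sigma_1,\dots,\sigma_\Delta$ of $\{1,\dots,\ell\}$. Class $j$ of $u$ is the union, over $i$, of class $\sigma_i(j)$ of the $i$-th child. The requirement $\cU_t$ is to contain a whole class of every node of height $t$. A clause consists of one element from each class of one such node, so the width is $\ell$. A class of the root contains a class of every node, so the offline cost is $\kappa=\Delta^T$.

Fix a player, let $\delta_t=1-|A_t|/|X|$, and put $\eta=\sqrt{\ell/(4\Delta)}$. Condition on the permutations drawn before round $t$, which determine $A_{t-1}$. Consider a node $u$ of height $t$. Let $\delta(u)$ be the fraction of its elements outside $A_{t-1}$, and let $Y_j$ be the fraction of its class $j$ outside $A_{t-1}$. Each $Y_j$ is an average of $\Delta$ independent variables in $[0,1]$, with $\E Y_j=\delta(u)$ and variance at most $1/(4\Delta)$. Consequently,
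\[
\E\min_jY_j\ \ge\ \delta(u)-\Big(\sum_{j=1}^\ell\operatorname{Var}Y_j\Big)^{1/2}\ \ge\ \delta(u)-\eta .
\]
The player must add at least $\Delta^t\min_jY_j$ elements below $u$. Summing over the $\Delta^{T-t}$ nodes of height $t$, it adds at least $\Delta^T(\delta_{t-1}-\eta)$ elements in conditional expectation. Dividing by $|X|$ gives
\[
\E\delta_t-\eta\le\left(1-\tfrac1\ell\right)(\E\delta_{t-1}-\eta).
\]
Hence the game has online cost $L=\ell\Delta^T\left(1-\eta-(1-1/\ell)^T\right)$. Taking $T$ large and then $\Delta$ large makes $L/(\kappa+T)>\ell-\varepsilon$, and Lemma~\ref{lem:reduction} applies. The matching upper bound is the deterministic $\ell$-competitive algorithm of~\cite[Theorem~1.2]{DN24}.\qed

\medskip
To view this game as online set cover, take $X$ as the collection of sets, and create one element for each $\ell$-subset of $X$. In round $t$, request the clauses of $\cU_t$. Since $L/\kappa\to\ell$ and $\kappa\to\infty$, the second part of Corollary~\ref{cor:cover} follows.

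\subsection{Hardness in Terms of the Rank}

The two lemmas of this subsection are variants of the union-expanding families and the halving argument of~\cite{DN26}. We prove them in the form that we need. Write $[w]=\{1,\dots,w\}$.

\begin{lemma}\label{lem:expand}
For all integers $w,T\ge1$, there are sets $S_\sigma\subseteq[w]\times[64T]$ of size $w$, indexed by $\sigma\in\{0,1\}^w$, with the following property. Every set that contains $S_\sigma$ for $j$ different indices $\sigma$ has at least $\frac w2\min\{j,T\}$ elements.
\end{lemma}

\begin{proof}
Let each $S_\sigma$ contain an independent uniform element from each of the $w$ rows. Fix $j\le T$ indices and expose their $jw$ elements one by one. Each repeats an earlier element with conditional probability at most $1/64$. The union therefore has fewer than $jw/2$ elements with probability at most $2^{jw}64^{-jw/2}=2^{-2jw}$. There are at most $2^{jw}$ choices of indices, and $\sum_{j=1}^T2^{-jw}<1$.
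\end{proof}

\begin{lemma}\label{lem:halving}
For every $T\ge1$, there is a game with $T$ rounds, size $64T^2$, offline cost $T$, and online cost $T^2/4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expand} with $w=T$, and draw $\beta\in\{0,1\}^T$ uniformly. Round $t$ requires a set $S_\sigma$ such that $\sigma$ agrees with $\beta$ on the first $t$ bits. The set $S_\beta$ satisfies all rounds.

Let $\sigma_t$ be the lexicographically first index that certifies $A_t\in\cU_t$. For $t<T$, it disagrees with $\beta$ at bit $t+1$ with probability $1/2$, and then it differs from all later $\sigma_{t'}$. The number of distinct indices among $\sigma_1,\dots,\sigma_T$ is at most $T$, and its expectation is thus at least $T/2$. Lemma~\ref{lem:expand} gives $\E|A_T|\ge T^2/4$.
\end{proof}

Taking $T=\lfloor\sqrt\mu/8\rfloor$ and applying Lemma~\ref{lem:reduction} gives $R(\mu,\mu)\ge T/8$. This completes the proof of Theorem~\ref{thm:rank}.

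\subsection{Hardness in Terms of Both Parameters}

The clauses in Lemma~\ref{lem:halving} may have quadratically many elements, and the game of Theorem~\ref{thm:width} has exponential size. The next game has nearly linear width and nearly quadratic size.

\begin{lemma}\label{lem:poly}
Let $T\ge4$ and $\gamma\ge1$ be integers, and put $Q=2\lceil\log T\rceil^{\gamma+1}$. There is a game with $T$ rounds, width at most $64Q^4T$, size at most $64Q^4T^{2+2/\gamma}$, offline cost $\kappa\ge T$, and online cost $\kappa T/(8Q)$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Let $\lambda=\lceil\log T\rceil\ge2$, $g=\lambda^\gamma$, and $D=\lceil\log T/\log g\rceil$. Then $D\le\lambda$ and $g^{D-1}<T\le g^D$. Let $q$ be the power of two with $\lambda g\le q<2\lambda g=Q$, and let $N=q^D$. Since $2\lambda\le g^{2/\gamma}$,
\[
T\le N\le q\,(2\lambda g)^{D-1}\le q\,T^{1+2/\gamma},\qquad D(g-1)\le q-2 .
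\]
Let $\Sigma=\F_q^{Dq}$. Then $|\Sigma|=2^w$ for $w=Dq\log q\le q^3$, and $|\Sigma|=N^q\ge2T^{q-1}$.

\emph{The game.} For each point $u\in\F_q^D$, take a separate copy of the grid of Lemma~\ref{lem:expand}, and denote its sets by $S_{u,\sigma}$ for $\sigma\in\Sigma$. Let $X$ be the union of these grids, so $|X|=64NwT\le64Q^4T^{2+2/\gamma}$. Fix $H\subseteq\F_q$ with $|H|=g$, and fix distinct points $x_1,\dots,x_T\in H^D$.

In round $t$, draw a fresh uniform $\beta_t\in\Sigma$. A set $A$ satisfies $\cU_t$ if, for every affine line $\Lambda$ through $x_t$, there are symbols $\sigma_u$ for $u\in\Lambda\setminus\{x_t\}$ such that
\begin{equation}\label{eq:line}
S_{u,\sigma_u}\subseteq A\ \text{ for all these }u,\qquad\text{and}\qquad\sum_{u\in\Lambda\setminus\{x_t\}}\sigma_u=\beta_t .
\end{equation}
The condition for one line involves only $q-1$ grids. Every clause therefore has at most $64qwT\le64Q^4T$ elements.

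\emph{Offline cost.} By interpolation on $H^D$, there is a map $P:\F_q^D\to\Sigma$ with $P(x_t)=\beta_t$ for all $t$, whose coordinates are polynomials of degree less than $g$ in each variable. Their total degree is at most $q-2$. Since $\sum_{a\in\F_q}a^i=0$ for $0\le i\le q-2$, the values of $P$ on every line sum to zero. The characteristic is two, so $\sigma_u=P(u)$ satisfies the equation in~\eqref{eq:line}. Thus $\bigcup_uS_{u,P(u)}$ satisfies all the requirements, and we take $\kappa=Nw\ge T$.

\emph{Online cost.} Fix a player, and define
\[
I_t(u)=\{\sigma\in\Sigma\mid S_{u,\sigma}\subseteq A_t\},\qquad\Psi_t=\sum_u\min\{|I_t(u)|,T\}.
\]
By Lemma~\ref{lem:expand}, $|A_T|\ge w\Psi_T/2$. Condition on $\beta_1,\dots,\beta_{t-1}$, and call $u$ \emph{full} if $|I_{t-1}(u)|\ge T$. At most $\Psi_{t-1}/T$ points are full. The sets $\Lambda\setminus\{x_t\}$ are disjoint, and there are $(N-1)/(q-1)\ge N/q$ of them. Hence at least $N/q-\Psi_{t-1}/T$ of them contain no full point.

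On such a set, the lists $I_{t-1}(u)$ produce at most $T^{q-1}\le|\Sigma|/2$ sums. With probability at least $1/2$, the value $\beta_t$ is not among these sums. In that case~\eqref{eq:line} forces one of the lists to grow, which increases $\Psi$. Therefore
\[
\E\Psi_t-\E\Psi_{t-1}\ge\frac12\left(\frac Nq-\frac{\E\Psi_{t-1}}T\right).
\]
If $\E\Psi_T<NT/(2q)$, then each of the $T$ increments is at least $N/(4q)$. In either case $\E\Psi_T\ge NT/(4q)$, and so $\E|A_T|\ge\kappa T/(8Q)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:joint}:}
The upper bound follows by running either the algorithm of~\cite{DN24} or that of Theorem~\ref{thm:rank}, whichever has the better guarantee. By Lemma~\ref{lem:reduction}, the game of Lemma~\ref{lem:poly} gives an instance with ratio at least $T/(16Q)$. It remains to choose $T$ and $\gamma$.

For the first lower bound, let
\[
\gamma=\Big\lceil\sqrt{\log K/\log\log K}\Big\rceil,\qquad\bar Q=2\lceil\log K\rceil^{\gamma+1},\qquad T=\Big\lfloor\frac{K^{1-1/\gamma}}{64\bar Q^4}\Big\rfloor .
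\]
Both $\bar Q$ and $K^{1/\gamma}$ are $2^{O(\sqrt{\log K\log\log K})}$, so $T\ge4$ for large $K$. Since $Q\le\bar Q$, the width is at most $K\le\ell$, and the rank is at most $K^{(1-1/\gamma)(2+2/\gamma)}\le K^2\le\mu$. The ratio $T/(16\bar Q)$ is as claimed.

For the second lower bound, let $\gamma=\lceil2/\varepsilon\rceil$, $\bar Q=2\lceil\log\ell\rceil^{\gamma+1}$, and $T=\lfloor\ell/(64\bar Q^4)\rfloor$. The width is at most $\ell$, the rank is at most $\ell^{2+\varepsilon}\le\mu$, and the ratio is at least $\ell/(\log\ell)^{O(1/\varepsilon)}$.\qed

\section{Hardness Results for Supermodular Paging}\label{sec:super}

The supermodular function in Observation~\ref{obs:realize} may take exponentially large values. We now show that a single small function can simulate every game, provided that some pages are much cheaper than others.

\begin{lemma}\label{lem:twocost}
Consider a game with $T$ rounds, size $M$, width at most $\ell$, offline cost $\kappa$, and online cost $L$. For every $C\ge T(M+1)^{\ell+1}$, there is a supermodular instance with $3M$ pages, $f(\cP)=2M$, and costs in $\{1,1/C\}$, on which every randomized algorithm has ratio at least $L/(\kappa+1)$.
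\end{lemma}

\begin{proof}
For each $x\in X$, create a heavy page $h_x$ of cost $1$ and a light page $l_x$ of cost $1/C$. Add a set $Z=\{z_1,\dots,z_M\}$ of further light pages. Define
\[
f(S)=|\{x\in X\mid h_x\in S\text{ and }l_x\in S\}|+|S\cap Z|,\qquad k=M .
\]
This function is monotone and supermodular. For a nonempty set $E\subseteq X$, let
\[
B_E=\{l_x\mid x\in E\}\cup\{z_1,\dots,z_{M-|E|+1}\},
\]
which has $M+1$ pages. The union of $B_E$ with a set of heavy pages is feasible exactly when it omits $h_x$ for some $x\in E$. To \emph{present} $E$, make $\lceil MC\rceil$ passes, each requesting all pages of $B_E$.

We again use independent phases. A phase samples the game and requests all heavy pages. Then, for $t=1,\dots,T$, it presents every clause of $\cU_t$ in a fixed order. This makes at most $T(M+1)^\ell$ presentations. An offline solution loads all heavy pages, and evicts at most $\kappa$ of them that meet every clause. It holds $B_E$ while $E$ is presented and evicts it afterwards. Its cost per phase is at most $\kappa+T(M+1)^{\ell+1}/C\le\kappa+1$.

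Fix a deterministic online algorithm and the earlier phases. Say that the presentation of $E$ \emph{fails} if the cache never contains all of $B_E$ during it. Then every pass includes an eviction, so the algorithm pays at least $M$.

Let $A_t=X$ if some presentation in the first $t$ rounds of the phase has failed. Otherwise, let $A_t$ be the set of all $x$ such that $h_x$ was evicted after its request in this phase and by the end of round $t$. If the presentation of $E$ does not fail, then some $h_x$ with $x\in E$ is missing from the cache at a moment when $B_E$ is present. So $A_t\in\cU_t$ in both cases, and the sets $A_t$ define a player. The algorithm pays at least $|A_T|$ in the phase, and we conclude as in Lemma~\ref{lem:reduction}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:super}:}
For the first part, apply Lemma~\ref{lem:twocost} to the game of Lemma~\ref{lem:halving}, with $C$ large enough. The instance has $n=192T^2$ pages, and the ratio is at least $T^2/(4(T+1))\ge T/8$.

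For the second part, use Lemma~\ref{lem:poly} with $\gamma=2$ and $T=\lfloor\log C/(\log\log C)^{14}\rfloor$. Then $Q=O(\log^3T)$, the width is $\ell=O(T\log^{12}T)$, and the size is $M=O(T^3\log^{12}T)=O(\log^3C)$. For large $C$,
\[
\log\left(T(M+1)^{\ell+1}\right)=O(T\log^{13}T)\le\log C .
\]
Lemma~\ref{lem:twocost} therefore applies, and gives a ratio of at least $T/(16Q)=\Omega\left(\log C/(\log\log C)^{17}\right)$.\qed

\begin{thebibliography}{99}

\bibitem{ACER19} A.~Adamaszek, A.~Czumaj, M.~Englert, and H.~R\"acke. An $O(\log k)$-competitive algorithm for generalized caching. \emph{ACM Transactions on Algorithms} 15(1), 2019.

\bibitem{AAABN09} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM Journal on Computing} 39(2), 2009.

\bibitem{DN24} I.~Doron-Arad and J.~Naor. Non-linear paging. \emph{ICALP}, 2024. arXiv:2404.13334.

\bibitem{DN26} I.~Doron-Arad and J.~Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.

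\bibitem{FKL91} A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and N.~Young. Competitive paging algorithms. \emph{Journal of Algorithms} 12(4), 1991.

\bibitem{HLMT26} G.~Hoppenworth, Y.~Long, S.~Mahabadi, and J.~Tarnawski. Hardness of online directed Steiner network. arXiv:2609.22605, 2026.

\bibitem{KV05} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences} 71(3), 2005.

\bibitem{Kor04} S.~Korman. On the use of randomization in the online set cover problem. M.Sc.\ thesis, Weizmann Institute of Science, 2004.

\bibitem{Lev26} R.~Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610, 2026.

\bibitem{MVV87} K.~Mulmuley, U.~Vazirani, and V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7(1), 1987.

\bibitem{ST85} D.~Sleator and R.~Tarjan. Amortized efficiency of list update and paging rules. \emph{Communications of the ACM} 28(2), 1985.

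\bibitem{TZ26} Z.~G.~Tang and Y.~Zhang. A tight bound on online vertex cover under edge arrivals. arXiv:2608.04994, 2026.

\bibitem{You94} N.~Young. The $k$-server dual and loose competitiveness for paging. \emph{Algorithmica} 11(6), 1994.

\end{thebibliography}

\end{document}
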